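\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}

\begin{document}
\title{\bf Global Control and Stabilization of the Periodic
Korteweg-de Vries Equation: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laurent, Rosier and Zhang \cite{LRZ} proved that the Korteweg-de Vries
equation on the circle is \emph{globally} exactly controllable and
\emph{globally} exponentially stabilizable in $H^s$, $s\ge0$, by a
control supported in an arbitrary nonempty open set. We give a short,
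self-contained proof of both results. Large data are handled by a
single weighted estimate, obtained by integrating one scalar
differential equation for each Fourier mode. No Bourgain spaces,
propagation of compactness or regularity, unique continuation theorem
or argument by contradiction are needed, and the bound obtained in
$L^2$ is explicit in the size of the data.
\end{abstract}

\section{Introduction}

The Korteweg-de Vries (KdV) equation on $\T=\R/2\pi\Z$,
\[
\pt u+u\px u+\px^3u=0,
\]
conserves the mean value $[u]=\frac1{2\pi}\int_\T u\,dx$ and the $L^2$
norm of its real-valued solutions. To act on it from an open set
without changing $[u]$, one fixes a smooth function $g\ge0$ with
$\int_\T g\,dx=1$, whose support may be arbitrarily small, and sets
\[
Gh=g\Big(h-\int_\T g(y)h(y)\,dy\Big).
\]
The operator $G$ is self-adjoint on $L^2(\T)$ and bounded on every
$H^s(\T)$. It annihilates constants, and $[Gh]=0$. We are concerned
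with the control system
\begin{equation}\label{open}
\pt u+u\px u+\px^3u=Gh
\end{equation}
and with the closed-loop system given by the feedback $h=-G^*u=-Gu$,
\begin{equation}\label{closed}
\pt u+u\px u+\px^3u=-G^2u,\qquad u(\cdot,0)=u_0 .
\end{equation}

Russell and Zhang \cite{RZ} introduced these systems and obtained exact
controllability and exponential stability for small data. The
smallness assumption was removed by Laurent, Rosier and Zhang, whose
two theorems \cite[Theorems 1.1 and 1.2]{LRZ} we shall reprove. Here
$\|\cdot\|_s$ is the norm of $H^s(\T)$.

\begin{thrm}\label{control}
For any $s\ge0$, $R>0$ and $\mu\in\R$ there is a time $T>0$ with the
following property. Whenever $u_0,u_1\in H^s(\T)$ satisfy
\[
[u_0]=[u_1]=\mu,\qquad \|u_0\|_s\le R,\qquad \|u_1\|_s\le R,
\]
there exist $h\in L^2(0,T;H^s(\T))$ and a solution
$u\in C([0,T];H^s(\T))$ of \eqref{open} with $u(\cdot,0)=u_0$ and
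$u(\cdot,T)=u_1$.
\end{thrm}

\begin{thrm}\label{stab}
For any $\mu\in\R$ there is a number $\kappa>0$, and for any $s\ge0$ a
nondecreasing continuous function $\alpha_{s,\mu}:\R^+\to\R^+$, such
that the solution of \eqref{closed} issued from any $u_0\in H^s(\T)$
with $[u_0]=\mu$ obeys
\[
\|u(\cdot,t)-\mu\|_s\le\alpha_{s,\mu}(\|u_0-\mu\|_0)\,e^{-\kappa t}\,
\|u_0-\mu\|_s\qquad\text{for all }t\ge0 .
\]
\end{thrm}

The proof in \cite{LRZ} follows a strategy developed for the wave and
Schr\"odinger equations \cite{DLZ,DGL}. An observability inequality is
established by contradiction. To pass to the limit one propagates
compactness in Bourgain spaces. To identify the limit one propagates
regularity, and then invokes a unique continuation theorem for smooth
solutions \cite{SS}. Decay in $H^s$ is reached by differentiating in
time and by nonlinear interpolation. Propagation and unique
continuation also underlie the recent work of Chen, Xiang, Zhang and
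Zhao \cite{CXZZ}, which contains an observability inequality for the
linearized equation with a potential slightly more regular than
$H^{1/4}$. A different approach, due to Niu, Wang and Xiang \cite{NWX},
allows measurable control regions but concerns local controllability.

Our proof rests on the following observation. Cut the circle at a point
where $g>0$ and conjugate $\pt+\px^3+\mu\px$ by $e^{\sigma x}$. The real
part of the new symbol is
\[
3\sigma(k^2-\nu^2),\qquad\text{where }3\nu^2=\sigma^2+\mu .
\]
If $\nu$ is a large half-integer, this is far from zero at \emph{every}
integer frequency $k$. Each mode is then strongly damped or strongly
amplified, and in both cases its $L^2$ norm in time is controlled by
the source term and the endpoint values. The gain absorbs the
nonlinearity using nothing more than $\|u^2\|_{L^1}=\|u\|_0^2$. The
outcome is $\int_0^\infty\|u-\mu\|_0^2\,dt\le C\|u_0-\mu\|_0^2$, from
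which exponential decay in $L^2$ is immediate. The rest is
perturbative.

The ingredients have a history. Kato \cite{Kato} observed that
exponential weights make the KdV equation parabolic, and our weighted
estimate is of Carleman type, like those in \cite{SS,Rosier}.
Periodizing so that a conjugated symbol misses the frequency lattice is
a device of H\"ahner \cite{Hahner}, and the absorption of a perturbation
by a spectral gap is familiar from inertial manifolds \cite{FST}. We
pass from integrability to decay as Datko \cite{Datko} does, and from
decay to linear controllability by Russell's principle \cite{Russell}.
For the Cauchy problem, first solved in $L^2$ by Bourgain
\cite{Bourgain}, we combine Zygmund's $L^4$ argument \cite{Zygmund} with
one step of the normal form used in \cite{BIT,ET,Oh}. What we believe to
be new is Proposition \ref{weighted} and its use in place of the
compactness-uniqueness argument.

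\begin{rmrk}\quad
\begin{itemize}
\item[(i)] We solve \eqref{closed}, with uniqueness, among the functions
that are continuous in time with values in $L^2(\T)$ and locally $L^4$
in $(x,t)$. By the $L^4$ estimate of \cite{Bourgain}, this class
contains the solutions considered in \cite{LRZ}, so both papers speak of
the same solution. This fact is not used in the proofs.
\item[(ii)] Apart from basic facts on Sobolev spaces and on bounded
perturbations of $C^0$ groups, the only result we quote is the theorem
of M.~Riesz that the partial sum operators of Fourier series are
uniformly bounded on $L^4(\T)$.
\item[(iii)] For $s=0$ the proof gives a control time
$T\le e^{C(1+R)}$, with $C$ depending only on $g$ and $\mu$. We do not
address global controllability in small time, nor the other feedback
laws, with prescribed decay rate, that are constructed in \cite{LRZ}.
\end{itemize}
\end{rmrk}

From now on $\mu$ is fixed and $u$ is replaced by $u-\mu$. Setting
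\[
L=\pt+\px^3+\mu\px,\qquad H^s_0=\{\phi\in H^s(\T);\ [\phi]=0\},\qquad
L^2_0=H^0_0,
\]
we have to study $Lu+u\px u=Gh$ in $H_0^s$. Equations are understood in
the sense of distributions, with $u\px u=\frac12\px(u^2)$. We write
\[
\widehat\phi_k=\frac1{2\pi}\int_\T\phi e^{-ikx}dx,\qquad
\|\phi\|_s^2=2\pi\sum_{k\in\Z}\langle k\rangle^{2s}|\widehat\phi_k|^2,
\qquad\langle k\rangle^2=1+k^2 .
\]
Constants may depend on $g$ and $\mu$ without further notice.

\medskip
The material is arranged in three sections.

\smallskip
- Section 2 contains the weighted estimate, the decay in $L^2$ that it
implies, and the linear control results.

\smallskip
- Section 3 provides the estimates needed to solve the equation.

\smallskip
- Section 4 completes the proofs of Theorems \ref{stab} and
\ref{control}.

\section{Linear Systems}

We begin with a linear equation whose potential is merely bounded in
$L^2(\T)$. The constant in the estimate below does not depend on $T$.

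\begin{prpstn}\label{weighted}
Let $I\subset\T$ be a nonempty open interval. There is a constant $C$,
depending only on $I$ and $\mu$, for which the following holds. Let
$T>0$, $R\ge0$, $f\in L^2(0,T;L^2(\T))$, and
$\|a\|_{L^\infty(0,T;L^2(\T))}\le R$. If $v\in C([0,T];L^2(\T))$ solves
\[
Lv+\px(av)=f,
\]
then
\[
\int_0^T\|v\|_0^2\,dt\le e^{C(1+R)}\Big(\|v(0)\|_0^2+\|v(T)\|_0^2
+\int_0^T\big(\|v\|_{L^2(I)}^2+\|f\|_0^2\big)\,dt\Big).
\]
\end{prpstn}

\begin{proof}
Let $\nu$ be the smallest element of $\N+\frac12$ with
$\nu\ge1+|\mu|+4R$, and put $\sigma=\sqrt{3\nu^2-\mu}$. Then
$\nu\le\sigma\le2\nu\le C(1+R)$.

We may assume that $0\in I$. Take $\chi\in C^\infty(\T)$ vanishing near
$0$ and equal to $1$ outside a compact subset of $I$. The functions
$\psi_j=e^{\sigma x}\chi^{(j)}$, defined for $0<x<2\pi$, extend smoothly
to $\T$, and are supported in $I$ when $j\ge1$. Set $z=\psi_0v$ and
$D=\px-\sigma$. The Leibniz rule gives
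\[
L(\chi v)+\px(a\chi v)=\chi f+3\px^2(\chi'v)-3\px(\chi''v)
+(\chi'''+\mu\chi'+a\chi')v .
\]
All the terms vanish near $x=0$, and $e^{\sigma x}\px=De^{\sigma x}$.
Therefore, on $\T\times(0,T)$,
\begin{equation}\label{zeq}
\pt z+D^3z+\mu Dz=-D(az)+q,
\end{equation}
where $q=\psi_0f+3D^2(\psi_1v)-3D(\psi_2v)+(\psi_3+\mu\psi_1+a\psi_1)v$.
Since $L^1(\T)\subset H^{-2}(\T)$, we have
\begin{equation}\label{qest}
\|q\|_{-2}\le e^{C(1+R)}\big(\|f\|_0+\|v\|_{L^2(I)}\big).
\end{equation}

In terms of Fourier coefficients, \eqref{zeq} reads
\[
\widehat z_k^{\,\prime}+p_k\widehat z_k=F_k
:=(\sigma-ik)\widehat{(az)}_k+\widehat q_k,\qquad
p_k=(ik-\sigma)^3+\mu(ik-\sigma).
\]
The real part of $p_k$ is
\[
d_k=\sigma(3k^2-\sigma^2-\mu)=3\sigma(|k|-\nu)(|k|+\nu).
\]
As $\big||k|-\nu\big|\ge\frac12$, we have
$|k|+\nu\le\big||k|-\nu\big|+2\nu\le5\nu\big||k|-\nu\big|$. Moreover
$|\sigma-ik|\le2(|k|+\nu)$ and $\sum_{j\in\Z}(j+\frac12)^{-2}=\pi^2$.
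Hence
\begin{equation}\label{gap}
|d_k|\ge\frac{\langle k\rangle^2}2,\qquad
\sum_{k\in\Z}\frac{|\sigma-ik|^2}{d_k^2}
\le\frac1{\nu^2}\sum_{k\in\Z}\frac1{(|k|-\nu)^2}\le\frac{2\pi^2}{\nu^2}.
\end{equation}
Multiply the equation for $\widehat z_k$ by
$\overline{\widehat z_k}/d_k$ and take real parts. Whatever the sign of
$d_k$,
\[
|\widehat z_k|^2+\frac1{2d_k}\frac d{dt}|\widehat z_k|^2
=\frac{{\rm Re}\,(F_k\overline{\widehat z_k})}{d_k}
\le\frac12|\widehat z_k|^2+\frac{|F_k|^2}{2d_k^2},
\]
so that
\[
\int_0^T|\widehat z_k|^2dt\le
\frac{|\widehat z_k(0)|^2+|\widehat z_k(T)|^2}{|d_k|}
+\int_0^T\frac{|F_k|^2}{d_k^2}\,dt .
\]
By Cauchy-Schwarz, $|\widehat{(az)}_k|\le R\|z\|_0/(2\pi)$ for every
$k$. Summing over $k$ with the help of \eqref{gap}, we find
\[
\int_0^T\|z\|_0^2\,dt\le2\|z(0)\|_0^2+2\|z(T)\|_0^2
+\frac{2\pi R^2}{\nu^2}\int_0^T\|z\|_0^2\,dt+8\int_0^T\|q\|_{-2}^2\,dt .
\]
Since $2\pi R^2/\nu^2\le\pi/8<1/2$, the third term on the right can be
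absorbed. The result follows from \eqref{qest}, because
$\|z\|_0\le Ce^{2\pi\sigma}\|v\|_0$ and $|v|\le|z|$ outside $I$.
\end{proof}

No smallness was required of $a$. We can therefore treat the linear and
the nonlinear closed-loop systems at the same time.

\begin{crllr}\label{L2decay}
Let $\varepsilon\in\{0,1\}$ and $R>0$. Assume that $u\in C(\R^+;L^2_0)$
solves $Lu+\varepsilon u\px u=-G^2u$, that $\|u(0)\|_0\le R$, and that
\begin{equation}\label{energy}
\|u(t)\|_0^2+2\int_0^t\|Gu\|_0^2\,dt'=\|u(0)\|_0^2\qquad
\text{for all }t\ge0 .
\end{equation}
Then
\[
\|u(t)\|_0\le2e^{-\gamma(R)t}\|u(0)\|_0\qquad\text{for all }t\ge0,
\]
where $\gamma(R)=e^{-C(1+R)}$ and $C$ depends only on $g$ and $\mu$.
\end{crllr}

\begin{proof}
Choose an open interval $I$ on which $g$ has a positive lower bound, and
$\rho\in C_0^\infty(I)$ with $\int\rho=1$. Define
\[
c(t)=\int_\T\rho u\,dx,\qquad v=u-c,\qquad a=\frac\varepsilon2(u+c).
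\]
Then $\|a\|_0\le CR$, and $\|u\|_0\le\|v\|_0\le C\|u\|_0$ because
$[u]=0$. With $m=\int gu$ we have $Gu=g(u-m)$ and
$v=(u-m)-\int\rho(u-m)$, whence
\[
\|v\|_{L^2(I)}\le C\|Gu\|_0 .
\]
Since $\frac\varepsilon2u^2=av+\frac\varepsilon2c^2$, the equation
becomes
\[
Lv+\px(av)=-G^2u-c'(t).
\]
Testing it against $\rho$ and using $\int\rho v=0$, we obtain
\[
|c'|=\Big|\int_\T(\rho'''+\mu\rho'+a\rho')v\,dx-\int_\T\rho\,G^2u\,dx\Big|
\le C(1+R)\|Gu\|_0 .
\]
Proposition \ref{weighted} and \eqref{energy} now give, for every $T>0$,
\[
T\|u(T)\|_0^2\le\int_0^T\|u\|_0^2\,dt\le M\|u(0)\|_0^2,
\qquad M=e^{C(1+R)} .
\]
Thus $\|u(4M)\|_0\le\frac12\|u(0)\|_0$. The hypotheses remain true with
any later time as the origin, so
$\|u(4nM)\|_0\le2^{-n}\|u(0)\|_0$ for all $n\in\N$. As $\|u(t)\|_0$ is
nonincreasing, the claim follows.
\end{proof}

Let $W(t)=e^{-t(\px^3+\mu\px)}$, which is an isometry of every
$H^s(\T)$, and let
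\[
Jf(t)=\int_0^tW(t-t')f(t')\,dt' .
\]
The operator $A_G=-\px^3-\mu\px-G^2$ is a bounded perturbation of the
generator of $W$. It therefore generates a $C^0$ group $S(t)$ on each
$H^s_0$, and
\begin{equation}\label{duhamel}
S(\cdot)\phi=W(\cdot)\phi-J\big(G^2S(\cdot)\phi\big).
\end{equation}

\begin{prpstn}\label{lindecay}
Let $\kappa=\gamma(1)$. For each $s\ge0$ there is a constant $M_s$ such
that
\[
\|S(t)\phi\|_s\le M_se^{-\kappa t}\|\phi\|_s\qquad
\text{for all }\phi\in H^s_0,\ t\ge0 .
\]
\end{prpstn}

\begin{proof}
The function $S(t)\phi$ satisfies \eqref{energy}, by integration by
parts if $\phi\in H_0^3$ and by density in general. Corollary
\ref{L2decay} with $\varepsilon=0$ and linearity settle the case $s=0$.
For $n\ge1$, the operator $A_G^n-(-\px^3)^n$ is bounded from $H^{3n-2}$
to $L^2$, so $\|\phi\|_0+\|A_G^n\phi\|_0$ is an equivalent norm on
$H_0^{3n}$. Since $S(t)$ commutes with $A_G$, this settles the case
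$s=3n$. Linear interpolation gives the other cases.
\end{proof}

\begin{prpstn}\label{lincontrol}
For each $s\ge0$ there are a time $T>0$ and a bounded linear operator
$\Phi:H^s_0\times H_0^s\to C([0,T];H^s_0)$ such that
\[
W(T)v_0+J\big(G\Phi(v_0,v_1)\big)(T)=v_1\qquad
\text{for all }v_0,v_1\in H^s_0 .
\]
\end{prpstn}

\begin{proof}
Choose $T$ with $M_se^{-\kappa T}\le\frac12$. Then ${\rm Id}-W(-T)S(T)$
is invertible on $H^s_0$, and we set
\[
\phi=\big({\rm Id}-W(-T)S(T)\big)^{-1}\big(v_0-W(-T)v_1\big),\qquad
\Phi(v_0,v_1)(t)=-GS(t)\phi .
\]
By \eqref{duhamel},
$J(G\Phi(v_0,v_1))(T)=S(T)\phi-W(T)\phi=v_1-W(T)v_0$.
\end{proof}

\section{Preliminaries}

In this section $0<T\le T_0$. Constants may depend on $T_0$ and $s$, but
not on $T$. We abbreviate $L^p(0,T;H^s(\T))$ to $L^pH^s$, and
$L^4(\T\times(0,T))$ to $L^4_{x,t}$.

\subsection{Estimates in $L^2$}

Let $Y$ be the Banach space of the functions $u\in C([0,T];L^2_0)$ for
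which
\[
\|u\|_Y=\|u\|_{L^\infty L^2}+\|u\|_{L^4_{x,t}}+\|Lu\|_{L^{4/3}H^{-1}}
<\infty .
\]
We denote by $P_N$ the projection onto the frequencies $|k|\le N$, and
put $P_N^\perp={\rm Id}-P_N$.

\begin{lmm}[Strichartz estimates]\label{strichartz}
For $\phi\in L^2(\T)$ and $f\in L^1L^2$,
\[
\|W(\cdot)\phi\|_{L^4_{x,t}}\le C\|\phi\|_0,\qquad
\|Jf\|_{L^\infty L^2}+\|Jf\|_{L^4_{x,t}}\le C\|f\|_{L^1L^2}.
\]
\end{lmm}

\begin{proof}
For the first bound we may assume that $\phi$ is a trigonometric
polynomial, that $\mu=0$ (translate $x$ by $\mu t$), and that $T=2\pi$
(by periodicity in time). Then
\[
(W(t)\phi)^2=\sum_{j}\widehat\phi_j\widehat\phi_{-j}
+\sum_{j+l\ne0}\widehat\phi_j\widehat\phi_l\,e^{i(j+l)x+i(j^3+l^3)t}.
\]
The first sum is a constant bounded by $C\|\phi\|_0^2$. Because
$j^3+l^3=(j+l)^3-3jl(j+l)$, each exponential occurs at most twice in the
second sum. By Parseval's identity, the norm of that sum in $L^2(\T^2)$
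is at most $C\|\phi\|_0^2$. The bound for $Jf$ follows by Minkowski's
inequality.
\end{proof}

The nonlinearity enters through the symmetric bilinear operator
\[
B(u,v)=\tfrac12J\big(\px(uv)\big).
\]

\begin{lmm}[Bilinear estimate]\label{bilinear}
If $u,v\in Y$, then $B(u,v)\in Y$ and
\[
\|B(u,v)\|_Y\le CT^{1/8}\|u\|_Y\|v\|_Y .
\]
\end{lmm}

\begin{proof}
Normalize $\|u\|_Y=\|v\|_Y=1$ and write $B=B(u,v)$. Since
$\|uv\|_{L^2L^2}\le1$, H\"older's inequality in time gives
\begin{equation}\label{Blow}
\|LB\|_{L^{4/3}H^{-1}}+\|B\|_{L^\infty H^{-1}}\le CT^{1/4}.
\end{equation}
Let $U,V\in C([0,T];H^1_0)$ be the primitives in $x$ of $u,v$ with mean
zero. Then $LU$ and $LV$ are bounded in $L^{4/3}L^2$, and
\[
L(UV)=3\px(uv)+F,\qquad F=V\,LU+U\,LV .
\]
Indeed, this is the Leibniz rule when $u,v$ are replaced by $P_Nu,P_Nv$,
whose Fourier coefficients are absolutely continuous in time, and every
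term converges in the sense of distributions as $N\to\infty$. By
Duhamel's formula,
\begin{equation}\label{normal}
6B=w-JF,\qquad w(t)=(UV)(t)-W(t)\big((UV)(0)\big).
\end{equation}
As $H^1(\T)$ is an algebra embedded in $L^\infty(\T)$, we have
$w\in C([0,T];H^1(\T))$ and
\[
\|F\|_{L^1L^2}\le CT^{1/4},\qquad\|w\|_{L^\infty H^1}\le C,\qquad
\|w\|_{L^4_{x,t}}\le CT^{1/4}.
\]
Furthermore $\|w\|_{L^\infty H^{-1}}\le CT^{1/4}$ by \eqref{Blow} and
\eqref{normal}. The inequality $\|w\|_0^2\le\|w\|_1\|w\|_{-1}$ then
yields $\|w\|_{L^\infty L^2}\le CT^{1/8}$. It remains to apply Lemma
\ref{strichartz} to $JF$ in \eqref{normal}, and to note that $B$ has
mean zero.
\end{proof}

\subsection{Estimates in $H^s$}

By the theorem of M.~Riesz, the $P_N$ are uniformly bounded on $Y$. Let
$Y_0=Y$. For $s>0$, let $Y_s\subset Y$ be the Banach space defined by
the norm
\[
\|u\|_{Y_s}^2=\|u\|_Y^2+\sum_NN^{2s}\|P_N^\perp u\|_Y^2,
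\]
where $N$ runs through $1,2,4,8,\dots$. For $s>0$ we have
\begin{equation}\label{tails}
\|\phi\|_s^2\approx\|\phi\|_0^2+\sum_NN^{2s}\|P_N^\perp\phi\|_0^2 .
\end{equation}
Consequently $Y_s$ embeds continuously in $C([0,T];H_0^s)$, with a
constant independent of $T$.

\begin{lmm}\label{tame}
Let $s\ge0$. For $\phi\in H^s_0$, $f\in L^2(0,T;H^s_0)$ and
$u,v\in Y_s$,
\begin{gather*}
\|W(\cdot)\phi\|_{Y_s}\le C\|\phi\|_s,\qquad
\|Jf\|_{Y_s}\le CT^{1/4}\|f\|_{L^2H^s},\\
\|B(u,v)\|_{Y_s}\le CT^{1/8}\big(\|u\|_{Y_s}\|v\|_Y+\|u\|_Y\|v\|_{Y_s}\big).
\end{gather*}
\end{lmm}

\begin{proof}
For $s=0$ these bounds follow from Lemmas \ref{strichartz} and
\ref{bilinear}, together with $LW(\cdot)\phi=0$ and $LJf=f$. Let $s>0$.
The linear bounds follow from the case $s=0$, applied to
$P_N^\perp\phi$ and $P_N^\perp f$, and from \eqref{tails}. Next,
$B(P_Nu,P_Nv)$ has no frequency beyond $2N$, so that
\[
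P_{2N}^\perp B(u,v)=P_{2N}^\perp\big(B(P_N^\perp u,v)
+B(P_Nu,P_N^\perp v)\big).
\]
Lemma \ref{bilinear} gives
\[
\|P_{2N}^\perp B(u,v)\|_Y\le CT^{1/8}
\big(\|P_N^\perp u\|_Y\|v\|_Y+\|u\|_Y\|P_N^\perp v\|_Y\big).
\]
Square, multiply by $(2N)^{2s}$ and sum over $N$. The two remaining
terms in $\|B(u,v)\|_{Y_s}^2$ are at most $C\|B(u,v)\|_Y^2$.
\end{proof}

\section{Nonlinear Systems}

We first solve the closed-loop system
\begin{equation}\label{damped}
Lu+u\px u=-G^2u,\qquad u(0)=u_0,
\end{equation}
and compare it with its linear part over a time that depends on $u_0$
only through $\|u_0\|_0$.

\begin{thrm}\label{wellposed}
Let $s\ge0$ and $u_0\in H^s_0$. Then \eqref{damped} has a unique
solution $u\in C(\R^+;H^s_0)$ which lies in $L^4(\T\times(0,T))$ for all
$T>0$. This solution satisfies \eqref{energy}. Moreover, for each $R>0$
there is a time $\tau=\tau(s,R)\in(0,1]$ such that $\|u_0\|_0\le R$
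implies
\begin{equation}\label{compare}
\|u(t)-S(t)u_0\|_s\le C\|u_0\|_0\|u_0\|_s\qquad\text{for }0\le t\le\tau,
\end{equation}
where $C$ does not depend on $u_0$.
\end{thrm}

\begin{proof}
A solution in $C([0,T];L^2_0)\cap L^4_{x,t}$ has $Lu\in L^2H^{-1}$. It
is thus the same thing as a fixed point in $Y$ of
\[
\Gamma(u)=W(\cdot)u_0-B(u,u)-J(G^2u).
\]
By Lemma \ref{tame} there is $C_1=C_1(s)$ such that, for $T\le1$ and
$r\in\{0,s\}$,
\begin{align}
\|J(G^2u)\|_{Y_r}&\le C_1T^{1/8}\|u\|_{Y_r},\label{G0}\\
\|\Gamma(u)\|_{Y_r}&\le C_1\|u_0\|_r
+C_1T^{1/8}(1+\|u\|_Y)\|u\|_{Y_r},\nonumber\\
\|\Gamma(u)-\Gamma(v)\|_Y&\le
C_1T^{1/8}(1+\|u\|_Y+\|v\|_Y)\|u-v\|_Y.\label{G2}
\end{align}
The $Y$ norm does not increase under restriction to a subinterval, so
\eqref{G2}, applied on short intervals, proves uniqueness.

Let $\|u_0\|_0\le R$, and choose $T=\tau\le1$ with
$C_1\tau^{1/8}(1+4C_1R)\le\frac12$. The set
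\[
\big\{u\in Y_s;\ \|u\|_Y\le2C_1\|u_0\|_0,\
\|u\|_{Y_s}\le2C_1\|u_0\|_s\big\}
\]
is closed in $Y$ by Fatou's lemma. The map $\Gamma$ sends it into itself
and is a contraction for the norm of $Y$. This produces a solution $u$
on $[0,\tau]$. By \eqref{G2}, it is a Lipschitz function, with values in
$Y$, of $u_0$ for the $L^2$ norm.

If $u_0\in H^3_0$, then on $[0,\tau(3,R)]$ the solution is continuous in
$H^3$ and $C^1$ in $L^2$, and \eqref{energy} follows by integration by
parts. Approximating $u_0$ by $P_Nu_0$, we get \eqref{energy} on the
same interval for any $u_0\in L^2_0$ with $\|u_0\|_0\le R$. In
particular $\|u(t)\|_0\le R$ there. Iterating, we obtain a global
solution in $L^2_0$ that satisfies \eqref{energy}. If $u_0\in H_0^s$,
successive steps of length $\tau(s,R)$ and uniqueness show that it stays
continuous in $H^s_0$.

Finally, by \eqref{duhamel} and Lemma \ref{tame}, the difference
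$y=u-S(\cdot)u_0$ belongs to $Y_s$ and satisfies $y=-B(u,u)-J(G^2y)$ on
$[0,\tau]$. By \eqref{G0},
\[
\|y\|_{Y_s}\le2\|B(u,u)\|_{Y_s}\le C\|u\|_Y\|u\|_{Y_s}
\le C\|u_0\|_0\|u_0\|_s,
\]
which gives \eqref{compare}.
\end{proof}

Decay in $L^2$ makes the errors in \eqref{compare} summable along a
trajectory. This is why the linear rate $\kappa$ persists for all data
and all $s$.

\medskip\noindent
{\bf Proof of Theorem \ref{stab}:}
By Proposition \ref{lindecay}, the norm
\[
|\phi|_s=\sup_{t\ge0}e^{\kappa t}\|S(t)\phi\|_s
\]
on $H^s_0$ satisfies
\[
\|\phi\|_s\le|\phi|_s\le M_s\|\phi\|_s,\qquad
|S(t)\phi|_s\le e^{-\kappa t}|\phi|_s\quad(t\ge0).
\]
Let $u$ solve \eqref{damped} with $u_0\in H_0^s$ and $\|u_0\|_0\le R$,
and let $\tau=\tau(s,R)$. Applying \eqref{compare} from the time
$j\tau$, we get
\[
e^{\kappa t}|u(j\tau+t)|_s\le\big(1+C\|u(j\tau)\|_0\big)|u(j\tau)|_s
\qquad\text{for }0\le t\le\tau,\ j\in\N .
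\]
Multiply these inequalities and use Corollary \ref{L2decay} with
$\varepsilon=1$. For all $t\ge0$,
\[
e^{\kappa t}|u(t)|_s\le\exp\Big(C\sum_{j\ge0}\|u(j\tau)\|_0\Big)|u_0|_s
\le\exp\Big(\frac{2CR}{1-e^{-\gamma(R)\tau}}\Big)|u_0|_s .
\]
Hence $\|u(t)\|_s\le K(s,R)e^{-\kappa t}\|u_0\|_s$ for a constant
$K(s,R)$. For $\alpha_{s,\mu}$ we may take any nondecreasing continuous
function with $\alpha_{s,\mu}(n)\ge K(s,n+1)$ for all $n\in\N$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{control}:}
Subtracting $\mu$ does not increase the $H^s$ norm of the data. We thus
have to join $u_0,u_1\in H_0^s$, of norm at most $R$, by a solution of
$Lu+u\px u=Gh$.

We start with small states $v_0,v_1\in H^s_0$. Let $T$ and $\Phi$ be
given by Proposition \ref{lincontrol}. For $u\in Y_s$ define
\[
h(u)=\Phi\big(v_0,\,v_1+B(u,u)(T)\big),\qquad
\Psi(u)=W(\cdot)v_0+J\big(Gh(u)\big)-B(u,u).
\]
Then $\Psi(u)(0)=v_0$ and $\Psi(u)(T)=v_1$. By Lemma \ref{tame} with
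$T_0=T$,
\begin{align*}
\|\Psi(u)\|_{Y_s}&\le C_2\big(\|v_0\|_s+\|v_1\|_s+\|u\|_{Y_s}^2\big),\\
\|\Psi(u)-\Psi(v)\|_{Y_s}&\le
C_2\big(\|u\|_{Y_s}+\|v\|_{Y_s}\big)\|u-v\|_{Y_s}.
\end{align*}
If $\|v_0\|_s,\|v_1\|_s\le\delta:=(4C_2)^{-2}$, then $\Psi$ is a
contraction of the closed ball of radius $(4C_2)^{-1}$ in $Y_s$. Its
fixed point is a trajectory from $v_0$ to $v_1$, with control
$h(u)\in C([0,T];H^s_0)$.

For large states, Theorem \ref{stab} provides a time $T_1$, independent
of $u_0$, at which the solution of \eqref{damped} has $H^s$ norm at most
$\delta$. This is a trajectory from $u_0$ to a small state $v_0$, with
control $h=-Gu$. Likewise, let $\tilde u$ solve \eqref{damped} with
$g(-x)$ in place of $g(x)$ and with initial value $u_1(-x)$. There is a
time $T_2$, independent of $u_1$, such that
$\|\tilde u(T_2)\|_s\le\delta$. The function
$u(x,t)=\tilde u(-x,T_2-t)$ solves $Lu+u\px u=G^2u$. It is therefore a
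trajectory from a small state $v_1$ to $u_1$, with control $h=Gu$.

Joining the three trajectories, we steer $u_0$ to $u_1$ in the time
$T_1+T+T_2$. The solution is continuous and the control piecewise
continuous with values in $H^s(\T)$. \qed

\end{document}
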